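\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bif}{\mathrm{bif}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\title{Julia sets and the strong bifurcation locus, seen from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier and Vigny proved that three kinds of compact subsets of $\C^2$ never
coincide: the small Julia set of a regular polynomial endomorphism, the Julia
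set of a H\'enon map, and the strong bifurcation locus of cubic polynomials.
We give a short proof of their theorem. The bifurcation locus is separated
from the two Julia sets by the expansion of its Green function at infinity.
The Julia sets are separated from each other by moving the critical curve of
the endomorphism with the H\'enon map.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020): 37F80, 37F46, 32U35}

\section{Introduction}

Holomorphic dynamics produces fractal sets both in phase spaces and in
parameter spaces, and it is natural to ask whether such a set remembers where
it comes from. The model case is the boundary of the Mandelbrot set. No
polynomial has it as its Julia set, by Ghioca, Krieger and Nguyen \cite{GKN},
and neither does any rational map, by Luo \cite{Luo}. For two maps of the same
nature, the question has a longer history:
\begin{itemize}
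\item Beardon \cite{Beardon} described the polynomials in one variable with a
given Julia set.
\item H\'enon maps with a common Julia set were treated by Lamy \cite{Lamy} and
by Dujardin and Favre \cite{DF17}. See Dujardin \cite{Dujardin} and Vigny
\cite{Vigny} for recent extensions.
\item Zhang \cite{Zhang} studied regular polynomial endomorphisms with a common
equilibrium measure, through their dynamics near the hyperplane at infinity.
\end{itemize}

Gauthier and Vigny \cite{GV} compared subsets of $\C^2$ of three different
origins.
\begin{enumerate}
\item Let $h$ be a \emph{regular polynomial endomorphism} of degree $D>1$, that
is, a polynomial self-map of $\C^2$ of degree $D$ which extends holomorphically
to $\PP^2$. Its (small) Julia set $J_h$ is the support of the limit
distribution $\mu_h$ of its repelling periodic points.
\item For $(x,y)\in\C^2$, the cubic polynomial
\[P_{x,y}(w)=\frac13w^3-\frac x2w^2+y\]
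has critical points $0$ and $x$.\footnote{This is the family of
\cite[\S2.3]{GV}. The exponent $2$ is missing from the formula in the
introduction of \cite{GV}.} The parameter is called PCF when both have a finite
orbit. The \emph{strong bifurcation locus} $S_\bif$ is the set of accumulation
points of PCF parameters.
\item Let $f$ be a (generalized) \emph{H\'enon map} of degree $d>1$, that is, a
polynomial automorphism of $\C^2$ such that the indeterminacy points $I^+$ of
$f$ and $I^-$ of $f^{-1}$ in $\PP^2$ are distinct. Its Julia set $J_f$ is the
set of accumulation points of its periodic points.
\end{enumerate}
Our aim is a simple proof of the main result of \cite{GV}.

\begin{theorem}[Gauthier--Vigny]\label{main}
For every regular polynomial endomorphism $h$ of $\C^2$ of degree $D>1$ and
every H\'enon map $f$ of degree $d>1$, the sets $J_h$, $S_\bif$ and $J_f$ are
pairwise distinct.
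\end{theorem}

As in \cite{GV}, we start from the classical fact that each of these sets
determines its Green function. There, the inequality $J_h\neq S_\bif$ is the
hardest one. It rests on the similarity between parameter space and phase space
of Ji and Xie \cite{JX}, on the local rigidity of Julia sets of Dujardin, Favre
and Gauthier \cite{DFG}, and on a finiteness theorem for intertwined
polynomials \cite{FG22}. The other two inequalities use laminar currents, the
rigidity of the Green current of a H\'enon map, and a theorem of Cantat and Xie
on birational conjugacies \cite{CX}. None of these results is needed here.

We observe instead that the Green function of $S_\bif$ equals
\[\frac13\log\max\big(|y^2(2y-3x)|,\,|x^3|\big)+\mathrm{const}+o(1)\]
near infinity. This expression singles out three points of the line at
infinity. If $S_\bif$ were $J_h$, they would form a totally invariant set for a
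rational map of degree $D$, which the Riemann--Hurwitz formula forbids. The
same expansion for a H\'enon map singles out only two points, so
$S_\bif\neq J_f$. Growth estimates of this type in parameter space go back to
Branner and Hubbard \cite{BH}, see also \cite{DF08,FG15}. The relation between
the Green function of $h$ and its action at infinity is in Bedford and Jonsson
\cite{BJ}, and Zhang \cite{Zhang} uses it to compare two endomorphisms.

For $J_h\neq J_f$ we keep two ideas from \cite{GV}. The first, already present
in \cite{DF17}, is to recover the forward Green function of $f$ by analytic
continuation. The second is to bound the degree of $f\circ h\circ f^{-1}$ with
Green functions. We apply this bound to all the iterates of $f$, as Vigny
\cite{Vigny} does for affine symmetries. We then conclude by looking at the
critical curve of $h$: its images under these iterates would have bounded
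degree, and no curve has this property.

The methods of \cite{GV} also give results on one-dimensional special families
and on their local symmetries, which we do not address.

Section~\ref{players} recalls the three Green functions, computes the above
expansion and reduces Theorem~\ref{main} to Theorem~\ref{green}.
Section~\ref{sec:bif} compares $S_\bif$ with $J_h$, and
Section~\ref{sec:henon} compares $J_f$ with both.

\section{The three players}\label{players}

Let $\cL$ be the set of plurisubharmonic (psh) functions $u$ on $\C^2$ with
$u\le\log^+\|z\|+O(1)$, and $\cL^+$ the subset of those with
$u=\log^+\|z\|+O(1)$. The \emph{extremal function} of a compact set
$S\subset\C^2$ is
\[V_S:=\sup\{u\in\cL\ ;\ u\le0\text{ on }S\}.\]
We need two classical properties. The first is \cite[Theorem~5.1.7]{Klimek}.
The second is a case of the domination principle \cite[Lemma~6.5]{BT}.

\begin{fact}\label{fact}
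\leavevmode
\begin{enumerate}
\item[(a)] The function $V_S$ depends only on the polynomial hull of $S$.
\item[(b)] If $G\in\cL^+$ and $\supp(dd^cG)^2\subset S\subset\{G=0\}$, then
$V_S=G$.
\end{enumerate}
\end{fact}

\subsection{Regular endomorphisms}
Let $H$ be the homogeneous part of degree $D$ of $h$. Regularity means that
$H^{-1}(0)=\{0\}$. The Green function $G_h:=\lim D^{-n}\log^+\|h^n\|$ belongs
to $\cL^+$ and satisfies
\[G_h\circ h=DG_h.\]
Moreover $\mu_h=(dd^cG_h)^2$, and this measure is supported in $\{G_h=0\}$
\cite{BJ,BD,Sibony}. So $V_{J_h}=G_h$ by Fact~\ref{fact}(b).

\subsection{H\'enon maps}
Put $G^\pm:=\lim d^{-n}\log^+\|f^{\pm n}\|$, $U^\pm:=\{G^\pm>0\}$ and
$G_f:=\max(G^+,G^-)$. We use the following standard properties
\cite{BS,BLS,HOV,Sibony}.
\begin{enumerate}
\item[(H1)] The function $G^\pm$ is continuous and psh, it is pluriharmonic on
$U^\pm$, and $G^\pm\circ f=d^{\pm1}G^\pm$. The open set $U^\pm$ is connected.
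\item[(H2)] There is a non-zero linear form $\ell^\pm$ such that, whenever
$\ell^\pm(z)\neq0$,
\[G^\pm(tz)=\log t+\log|\ell^\pm(z)|+o(1)\qquad\text{as }t\to+\infty.\]
\item[(H3)] The function $G_f$ belongs to $\cL^+$. The measure
$\mu_f:=(dd^cG_f)^2$ has no atom and is the limit distribution of the periodic
points of $f$.
\end{enumerate}
Let us recall where (H2) and the connectedness come from. In suitable linear
coordinates, $f(x,y)=(0,y^d)+\text{terms of lower degree}$. For $R$ large,
$U^+$ is the increasing union of the connected sets $f^{-n}(W)$, where
$W=\{|y|>\max(|x|,R)\}$, and $G^+=\log|y|+O(1/|y|)$ on $W$. If $z=(x,y)$ with
$y\ne0$, then $f(tz)\in W$ for $t$ large, and $G^+=d^{-1}G^+\circ f$ gives (H2)
with $\ell^+=y$. The same applies to $f^{-1}$.

By (H3), $\supp\mu_f\subset J_f\subset\{G_f=0\}$. So $V_{J_f}=G_f$ by
Fact~\ref{fact}(b).

\subsection{Cubic polynomials}
Write $P=P_{x,y}$ and let $g=g_{x,y}:=\lim3^{-n}\log^+|P^n|$. This function is
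subharmonic on $\C$ and $g\circ P=3g$. The functions $G_1(x,y):=g_{x,y}(0)$ and
$G_2(x,y):=g_{x,y}(x)$ are continuous and psh on $\C^2$, and each is
pluriharmonic where it is positive \cite{DF08}. With the normalization of
\cite{GV}, let
\[G_\bif:=\max(3G_1,G_2).\]
Its zero set $\cC$ is the connectedness locus, and $S_\bif\subset\cC$. Finally,
let
\[A:=\frac{y^2(2y-3x)}{6\sqrt3},\qquad B:=-\frac{x^3}{6\sqrt3},\qquad
N:=\max(|A|,|B|).\]
The only common zero of $A$ and $B$ is the origin, so $N$ is comparable to
$\|(x,y)\|^3$.

\begin{lemma}\label{expansion}
We have $3G_\bif=\log N+o(1)$ as $\|(x,y)\|\to\infty$. In particular,
$G_\bif\in\cL^+$ and $\cC$ is compact.
\end{lemma}

\begin{proof}
Assume $r:=\max(|x|,|y|)\ge1$. For $|w|\ge4r$,
\[\left|\frac{3P(w)}{w^3}-1\right|\le\frac{3r}{2|w|}+\frac{3r^3}{|w|^3}
\le\frac{2r}{|w|}\le\frac12 .\]
Hence $|P(w)|\ge|w|$, and $\phi(w):=\log(|w|/\sqrt3)$ satisfies
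$|\phi(P(w))-3\phi(w)|\le4r/|w|$. Summing along the orbit $(P^n(w))_{n\ge0}$
with weights $3^{-n-1}$, we get
\[|g(w)-\phi(w)|\le\frac{2r}{|w|}\qquad\text{for }|w|\ge4r.\tag{$*$}\]
Now consider the two points
\[w_1:=P^2(0)=\sqrt3\,A+y\qquad\text{and}\qquad w_2:=P(x)=\sqrt3\,B+y,\]
for which $3G_\bif=\max(g(w_1),g(w_2))$. The number
$\rho:=\max(|w_1|,|w_2|)=\sqrt3\,N+O(r)$ is comparable to $r^3$ for $r$ large.
Both points lie in the disk $\{|w|\le\rho\}$, and one of them lies on its
boundary. By the maximum principle, $3G_\bif$ is therefore between the minimum
and the maximum of $g$ on the circle $\{|w|=\rho\}$. By $(*)$,
\[3G_\bif=\log(\rho/\sqrt3)+O(r/\rho)=\log N+O(r^{-2}).\qedhere\]
\end{proof}

Near a point outside $\cC$, the function $G_\bif$ is pluriharmonic or is the
maximum of two pluriharmonic functions, so $(dd^cG_\bif)^2$ vanishes there.
Thus $V_\cC=G_\bif$ by Fact~\ref{fact}(b).

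Dujardin and Favre \cite{DF08} showed that, on the finite cover $y=a^3$ of the
parameter space, the Shilov boundary of the connectedness locus is the support
of the non-atomic measure $dd^cG_1\wedge dd^cG_2$, and is the closure of the set
of Misiurewicz parameters. These parameters are PCF, so this Shilov boundary
projects into $S_\bif$. Hence every polynomial in $(x,y)$ has the same maximum
modulus on $S_\bif$ as on $\cC$, and Fact~\ref{fact}(a) gives
$V_{S_\bif}=V_\cC=G_\bif$.

\subsection{From Theorem~\ref{main} to Green functions}
We have seen that $G_h$, $G_\bif$ and $G_f$ are the extremal functions of
$J_h$, $S_\bif$ and $J_f$. It is thus enough to prove the following.

\begin{theorem}\label{green}
For $h$ and $f$ as in Theorem~\ref{main},
\begin{align}
G_h&\neq G_\bif,\label{hb}\\
G_h&\neq G_f,\label{hf}\\
G_f&\neq G_\bif.\label{fb}
\end{align}
\end{theorem}

By Fact~\ref{fact}(b), these are also the extremal functions of the supports of
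$\mu_h$, $\mu_\bif:=(dd^cG_\bif)^2$ and $\mu_f$. So Theorem~\ref{main} holds as
well if $S_\bif$ and $J_f$ are defined as supports, and the three measures are
pairwise distinct.

\section{No endomorphism has the strong bifurcation locus as its Julia set}
\label{sec:bif}

We first check that $N$ determines $A$ and $B$, and then we let $h$ act on
their zeros.

\subsection{A maximum determines its two terms}

\begin{lemma}\label{max}
Let $A_1,A_2,B_1,B_2$ be non-constant homogeneous polynomials on $\C^2$ with
\[\max(|A_1|,|A_2|)=\max(|B_1|,|B_2|).\]
Assume that the origin is the only common zero of $A_1$ and $A_2$. Then each
$A_i$ is a constant multiple of $B_1$ or of $B_2$.
\end{lemma}

\begin{proof}
By symmetry, take $i=1$. The open set $\{|A_1|>|A_2|\}$ is not empty, since it
contains the zeros of $A_2$ other than the origin. The real polynomial
$(|A_1|^2-|B_1|^2)(|A_1|^2-|B_2|^2)$ vanishes on this set, so one of its two
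factors is identically zero. Thus $|A_1|=|B_j|$ for some $j$, and $A_1/B_j$ is
constant by the open mapping theorem.
\end{proof}

\subsection{Proof of (\ref{hb}) in Theorem~\ref{green}}
Suppose that $G_h=G_\bif$, so that $G_\bif\circ h=DG_\bif$. Fix $z\neq0$ and
evaluate this identity at $tz$, with $t\to+\infty$. Since
$h(tz)=t^D(H(z)+o(1))$ and $H(z)\neq0$, Lemma~\ref{expansion} gives
$N(H(z))=N(z)^D$. In other words,
\[\max(|A\circ H|,|B\circ H|)=\max(|A^D|,|B^D|).\]
By Lemma~\ref{max}, each of $A\circ H$ and $B\circ H$ is a non-zero constant
multiple of $A^D$ or of $B^D$. So the rational map $h_\infty$ of degree $D$
induced by $H$ on $\PP^1$ satisfies $h_\infty^{-1}(Z)\subset Z$, where
\[Z:=\{AB=0\}=\{[1:0],\,[2:3],\,[0:1]\}.\]
But $h_\infty$ has $2D-2$ critical points, counted with multiplicity, so
\[\#h_\infty^{-1}(Z)\ge3D-(2D-2)=D+2>3.\]
This is a contradiction.\qed

\section{The Julia set of a H\'enon map differs from the other two sets}
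\label{sec:henon}

\subsection{Proof of (\ref{hf}) in Theorem~\ref{green}}
The next lemma is a quantitative form of the well-known fact, due to Bedford
and Smillie \cite{BS}, that $f$ has no invariant algebraic curve.

\begin{lemma}\label{curves}
For every non-constant polynomial $Q$ on $\C^2$ and every $n\ge0$,
\[\max\big(\deg(Q\circ f^{n}),\,\deg(Q\circ f^{-n})\big)\ge d^n.\]
\end{lemma}

\begin{proof}
Parametrize a branch at infinity of the curve $\{Q=0\}$ by an injective
holomorphic map $\gamma:\{0<|s|<1\}\to\C^2$ with a pole at $0$. For $k\in\Z$,
the map $f^k\circ\gamma$ is an injective parametrization of a branch at
infinity of $\{Q\circ f^{-k}=0\}$. The order $m_k\ge1$ of its pole is the
intersection number of this branch with the line at infinity, so
$m_k\le\deg(Q\circ f^{-k})$ by B\'ezout's theorem. Since $G_f\in\cL^+$,
\[G_f(f^k(\gamma(s)))=m_k\log|1/s|+O(1)\qquad\text{as }s\to0.\]
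By (H1) we have $\max(G_f\circ f^n,G_f\circ f^{-n})=d^nG_f$. Hence
$\max(m_n,m_{-n})=d^nm_0\ge d^n$.
\end{proof}

\begin{proposition}\label{jacobian}
Let $h:\C^2\to\C^2$ be any polynomial map such that $G_f\circ h=DG_f$ for some
integer $D\ge1$. Then its Jacobian determinant $\Jac h$ is constant.
\end{proposition}

\begin{proof}
Let $Q:=\Jac h$. We show that $\deg(Q\circ f^{-n})\le2D-2$ for all $n\ge0$.
Replacing $f$ by $f^{-1}$ does not change $G_f$, so the same bound holds for
$Q\circ f^n$, and Lemma~\ref{curves} then forces $Q$ to be constant.

The open set $\{G^+>G^-\}\subset U^+$ is not empty, since by (H1) every orbit
in $U^+$ eventually enters it. On this set,
$DG^+=\max(G^+\circ h,G^-\circ h)$. So there is a sign $\eps$ such that the
identity
\begin{equation}\label{half}
G^\eps\circ h=DG^+
\end{equation}
holds on a non-empty open subset of $U^+$. Let $\Omega$ be the largest such
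subset. If $z\in U^+\cap\overline\Omega$, then $G^\eps(h(z))=DG^+(z)>0$ by
continuity. Both sides of \eqref{half} are then pluriharmonic on a small ball
around $z$. This ball meets $\Omega$, so they agree on all of it, and
$z\in\Omega$. As $U^+$ is connected, \eqref{half} holds on $U^+$.

Fix $n\ge0$ and set $h_n:=f^{\eps n}\circ h\circ f^{-n}$. On the $f$-invariant
set $U^+$, (H1) and \eqref{half} give
\begin{align*}
G^{\eps}\circ h_n&=d^{n}\,G^{\eps}\circ h\circ f^{-n}
  =d^{n}D\,G^+\circ f^{-n}=DG^+,\\
G^{-\eps}\circ h_n&=d^{-n}\,G^{-\eps}\circ h\circ f^{-n}
  \le d^{-n}D\,G_f\circ f^{-n}\le DG_f.
\end{align*}
Thus $G_f\circ h_n\le DG_f$ on $U^+$. If $\ell^+(z)\ne0$, then $tz\in U^+$ for
$t$ large by (H2), and since $G_f\in\cL^+$ we get $\|h_n(tz)\|=O(t^D)$. The
homogeneous parts of $h_n$ of degree $>D$ therefore vanish outside a line, so
$\deg h_n\le D$ and $\deg(\Jac h_n)\le2D-2$. Finally, $\Jac f$ is a non-zero
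constant, so by the chain rule $\Jac h_n$ is a non-zero constant multiple of
$Q\circ f^{-n}$. This is the required bound.
\end{proof}

Now let $h$ be regular of degree $D>1$. The map $H$ is finite, so
$\Jac H\not\equiv0$ and $\Jac h$ has degree $2D-2>0$. By
Proposition~\ref{jacobian}, $G_f\circ h\neq DG_f$. Hence $G_f\neq G_h$.\qed

\subsection{Proof of (\ref{fb}) in Theorem~\ref{green}}
Suppose that $G_f=G_\bif$. Comparing (H2) with Lemma~\ref{expansion} along
rays, we obtain
\[\max(|A|,|B|)=\max\big(|\ell^+|^3,|\ell^-|^3\big)\]
outside $\{\ell^+\ell^-=0\}$, hence everywhere by continuity. By
Lemma~\ref{max}, $A$ is the cube of a linear form. This is absurd, since $A$
vanishes on two distinct lines. Theorems~\ref{green} and~\ref{main} are
proved.\qed

\begin{remark}
The proof also works in the coordinates $(x,a)$ of \cite{DF08}, where $y=a^3$.
The extremal function is then $\max(G_1,G_2)$. In the proof of
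Lemma~\ref{expansion}, take $r=\max(|x|,|a|)$ and let $w_1,w_2$ be the two
critical values. This gives the expansion with $A=(a^3-x^3/6)/\sqrt3$ and
$B=a^3/\sqrt3$. Again $A$ is not a cube, and $Z$ now has four points while
$h_\infty^{-1}(Z)$ has at least $2D+2$.
\end{remark}

\begin{thebibliography}{GKN}

\bibitem[Be]{Beardon}
A.~F. Beardon, \emph{Polynomials with identical Julia sets}, Complex Variables
Theory Appl. \textbf{17} (1992), 195--200.

\bibitem[BJ]{BJ}
E.~Bedford and M.~Jonsson, \emph{Dynamics of regular polynomial endomorphisms
of $\C^k$}, Amer. J. Math. \textbf{122} (2000), 153--212.

\bibitem[BLS]{BLS}
E.~Bedford, M.~Lyubich and J.~Smillie, \emph{Distribution of periodic points of
polynomial diffeomorphisms of $\C^2$}, Invent. Math. \textbf{114} (1993),
277--288.

\bibitem[BS]{BS}
E.~Bedford and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$:
currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103}
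(1991), 69--99.

\bibitem[BT]{BT}
E.~Bedford and B.~A. Taylor, \emph{Plurisubharmonic functions with logarithmic
singularities}, Ann. Inst. Fourier \textbf{38} (1988), no.~4, 133--171.

\bibitem[BH]{BH}
B.~Branner and J.~H. Hubbard, \emph{The iteration of cubic polynomials, Part
I}, Acta Math. \textbf{160} (1988), 143--206.

\bibitem[BD]{BD}
J.-Y. Briend and J.~Duval, \emph{Exposants de Liapounoff et distribution des
points p\'eriodiques d'un endomorphisme de $\C\PP^k$}, Acta Math. \textbf{182}
(1999), 143--157.

\bibitem[CX]{CX}
S.~Cantat and J.~Xie, \emph{Birational conjugacies between endomorphisms on the
projective plane}, preprint, 2020.

\bibitem[Du]{Dujardin}
R.~Dujardin, \emph{Polynomial automorphisms of $\C^2$ with the same equilibrium
measure}, arXiv:2610.37600.

\bibitem[DF1]{DF08}
R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a
preperiodic critical point}, Amer. J. Math. \textbf{130} (2008), 979--1032.

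\bibitem[DF2]{DF17}
R.~Dujardin and C.~Favre, \emph{The dynamical Manin--Mumford problem for plane
polynomial automorphisms}, J. Eur. Math. Soc. \textbf{19} (2017), 3421--3465.

\bibitem[DFG]{DFG}
R.~Dujardin, C.~Favre and T.~Gauthier, \emph{When do two rational functions
have locally biholomorphic Julia sets?}, Trans. Amer. Math. Soc. \textbf{376}
(2023), 1601--1624.

\bibitem[FG1]{FG15}
C.~Favre and T.~Gauthier, \emph{Distribution of postcritically finite
polynomials}, Israel J. Math. \textbf{209} (2015), 235--292.

\bibitem[FG2]{FG22}
C.~Favre and T.~Gauthier, \emph{The arithmetic of polynomial dynamical pairs},
Ann. of Math. Stud. 214, Princeton Univ. Press, 2022.

\bibitem[GV]{GV}
T.~Gauthier and G.~Vigny, \emph{Julia sets and bifurcation loci},
arXiv:2411.16178.

\bibitem[GKN]{GKN}
D.~Ghioca, H.~Krieger and K.~Nguyen, \emph{A case of the dynamical
Andr\'e--Oort conjecture}, Int. Math. Res. Not. (2016), 738--758.

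\bibitem[HOV]{HOV}
J.~H. Hubbard and R.~W. Oberste-Vorth, \emph{H\'enon mappings in the complex
domain I}, Publ. Math. IH\'ES \textbf{79} (1994), 5--46.

\bibitem[JX]{JX}
Z.~Ji and J.~Xie, \emph{DAO for curves}, preprint, 2023.

\bibitem[Kl]{Klimek}
M.~Klimek, \emph{Pluripotential theory}, Oxford Univ. Press, 1991.

\bibitem[La]{Lamy}
S.~Lamy, \emph{L'alternative de Tits pour $\mathrm{Aut}[\C^2]$}, J. Algebra
\textbf{239} (2001), 413--437.

\bibitem[Lu]{Luo}
Y.~Luo, \emph{On the inhomogeneity of the Mandelbrot set}, Int. Math. Res. Not.
(2021).

\bibitem[Si]{Sibony}
N.~Sibony, \emph{Dynamique des applications rationnelles de $\PP^k$}, Panor.
Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[Vi]{Vigny}
G.~Vigny, \emph{Rigidity of the Julia set for H\'enon--Sibony maps},
arXiv:2605.20935.

\bibitem[Zh]{Zhang}
Y.~Zhang, \emph{Measure rigidity for regular polynomial endomorphisms and
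applications}, arXiv:2608.23749.

\end{thebibliography}

\end{document}
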